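\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\TT}{\widetilde{T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\title{Deciding partial and complete linearizability \\
       of evolution systems by nonlocal \\ and triangular transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
  A procedure is given that decides whether a semilinear system of
  evolution equations in one space variable can be solved by solving
  finitely many linear PDEs and ODEs one after another. The coefficients
  of each equation may depend on the solutions of the earlier ones. No
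  bound is placed on the order of the substitutions or on the number of
  potentials. If only a part of the system can be linearized, the largest
  such part is found. The decision needs only linear algebra over rational
  pseudo-differential operators.
\end{abstract}

\section{Introduction}
A conservation law that depends on arbitrary functions points to a linear
equation hidden in a nonlinear system. Wolf \cite{W} gave a procedure that
extracts this equation. He showed by examples that it reaches further if
potentials are introduced first, or if the equations are linearized one at
a time. The user has to choose the order of the integrating factors, the
potentials and the succession of the equations. If these choices fail,
nothing can be concluded about the system.

We remove all three choices for the systems
\begin{equation}
 u_t = A u_n + f(t,x,u,u_1,\ldots,u_{n-1}), \qquad n\ge 2.   \label{sys}
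\end{equation}
Here $u=(u^1,\ldots,u^m)$, $u_j=\partial_x^ju$, the matrix $A$ is constant,
diagonal and invertible, $f$ is rational, and all constants are algebraic
numbers. The class contains the Burgers, Korteweg--de Vries (KdV) and
nonlinear Schr\"odinger equations and the three Schr\"odinger type systems
treated in \cite{W}. For any $m$ and $n$ we obtain
\begin{itemize}
\item a decision whether (\ref{sys}) can be reduced to a succession of
  linear PDEs and ODEs, by local or nonlocal substitutions of any order,
\item the largest part of (\ref{sys}) that can be reduced in this way,
\item all local partial linearizations, with a proof that integrating
  factors of order $n-1$ suffice to find them.
\end{itemize}
As in \cite{W}, the independent variables are not changed.

Linearization by point and contact transformations has been characterized
through symmetries \cite{KB} and through conservation laws \cite{ABW}, and
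the symmetry test has been made algorithmic in \cite{MRH}. For scalar
equations of second order, three conservation laws already force such a
linearization \cite{BG,PS}. These results do not cover nonlocal
transformations such as that of Cole and Hopf, which belong to Calogero's
C-integrability \cite{Cal}. Those have been found by trying potential
systems \cite{BD,W}, or case by case for the entries of classification
lists \cite{MSS,SW}, recently in \cite{MNW}, where triangular systems also
occur. We know of no earlier decision procedure that admits nonlocal or
triangular linearizations.

Several ingredients are borrowed. Towers of admissible steps are modelled
on the irreducibility theory of ODEs \cite{U}, and higher variational
equations have been used for related purposes in \cite{CW,MPS}. Our basic
equation is Poincar\'e's homological equation, which is familiar for PDEs
at a constant solution \cite{ZS}. We take it at the {\em general} solution,
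where its quadratic part turns out to be the only obstruction. The
recursion that solves it and the resulting canonical densities come from
the symmetry approach \cite{MSS}, and the dressing operator is the usual
one \cite{DS}. The integration of torsion forms follows an argument from
control theory \cite{AMP}.

Section \ref{not} defines towers and states the main theorem. Section
\ref{hom} studies the homological equation, and section \ref{proc} gives
the four steps of the procedure. That they find every linearization is
proved in section \ref{scope}. Computational remarks and examples follow in
sections \ref{comp}--\ref{neg}.

\section{Notation} \label{not}
{\bf Towers.}
A {\em domain} is a product of countably many complex discs with
coordinates $t,x,z_1,z_2,\ldots$, together with commuting vector fields
$D=\partial_x+\sum\xi_i\partial_{z_i}$ and
$T=\partial_t+\sum\tau_i\partial_{z_i}$. The $\xi_i,\tau_i$ lie in the
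field $\EE$ of meromorphic functions of finitely many coordinates. One
should think of a prolonged PDE system with its total derivatives, for
example the jet space of (\ref{sys}). We work near generic points and may
shrink finitely many discs whenever needed.

We write $d$ for the differential at fixed $t,x$ and put
$\Phi=\bigoplus\EE\,dz_i$. The Lie derivatives $D,T$ commute with $d$. A
function $g$ {\em depends on} given functions if $dg$ is in the span of
their differentials. Locally $g$ is then an analytic function of them and
of $t,x$.

A {\em general solution} is a $u\in\EE^m$ that satisfies (\ref{sys}), with
$u_t=Tu$ and $u_j=D^ju$, and whose differentials $du^\alpha_j$ are linearly
independent. A {\em tower} is a sequence $y_1,\ldots,y_s\in\EE$ in which
each $y_i$ satisfies one of the following conditions.
\begin{itemize}
\item[(L)] There is a linear PDE $\sum c_{jk}D^jT^ky_i=c$, with $c_{jk}$
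  not all zero, where $c_{jk}$ and $c$ depend on $y_1,\ldots,y_{i-1}$ and
  their derivatives.
\item[(O)] For some $p\ge0$, $D^py_i$ depends on $y_i,\ldots,D^{p-1}y_i$
  and on $y_1,\ldots,y_{i-1}$ and their derivatives.
\end{itemize}
In (L) any order and type is allowed. Condition (O) is an arbitrary ODE in
$x$ with $t$ as a parameter. It includes substitutions ($p=0$), potentials
and pseudopotentials.

The {\em defect} of a tower is the largest number of components of $u$
whose $x$-derivatives are functionally independent modulo the $y_i$ and all
their derivatives. Defect $0$ means that $u$ can be appended to the tower by
steps (O), so that (\ref{sys}) is solved by linear PDEs and ODEs. A defect
less than $m$ means a partial linearization.

\begin{theorem} \label{main}
The procedure of section \ref{proc} stops after at most $m$ rounds. It
returns the least defect $\delta$ of all towers, over all domains and
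general solutions of (\ref{sys}). This defect is attained by a tower whose
linear steps solve at most $m$ successive evolution systems $y_t=P_0y+g$,
with $P_0$ a matrix of differential operators in $x$. These systems have
$m-\delta$ unknowns in total, whose $x$-derivatives are functionally
independent.
\end{theorem}

{\bf Operators and modules.}
Let $E=\overline{\mathbb Q}(t,x,u^\alpha_j)$, with the total derivatives
$D,T$ of (\ref{sys}). Let $R=E[D]$, and let $F=E(D)\subset E((D^{-1}))$ be
its skew field of fractions. A subscript $t$ on an operator means that $T$
is applied to the coefficients, and $\dagger$ is the transposed formal
adjoint.

Modules are left $R$-modules. Finitely generated torsion-free modules are
free. Tensor products $\otimes$ are over $E$, with $D$ and $T$ acting by
the product rule, and we put
\[ X\boxtimes Y=F\otimes_R(X\otimes Y). \]
Recall that $F\otimes_R$ is exact and kills exactly the torsion. An
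$F$-subspace preserved by $T$ is called {\em stable}. For a larger
differential field $\EE$ we write $L_\EE=\EE\otimes L$ if $L$ is a finitely
generated module, and $V_\EE=\EE(D)\otimes_FV$ if $V$ is an $F$-space. The
following four facts hold over any such field.

(a) {\em If $X$ is torsion-free, then so are $X\otimes Y$ and $Y\otimes X$
for every $Y$.} Indeed, we may assume that $X$ has an $R$-basis
$\ell_\alpha$. If $\eta_\beta$ is an $E$-basis of $Y$, then
$D^j(\ell_\alpha\otimes\eta_\beta)$ equals
$D^j\ell_\alpha\otimes\eta_\beta$ plus terms with fewer derivatives of
$\ell_\alpha$. So the $\ell_\alpha\otimes\eta_\beta$ are an $R$-basis.

(b) Let $V$ have an $F$-basis $e$, written as a column of length $r$. Its
elements are $ae$ with a row $a\in F^r$, and their {\em order} is that of
$a$. For any module $X$, the series $\sum_{j\le j_0}\xi_jD^j$ with
$\xi_j\in X$ form a bimodule $X((D^{-1}))$ over $E((D^{-1}))$, by the rule
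$D\circ\xi=\xi D+(D\xi)$. The injective $R$-linear map
$\xi\otimes ae\mapsto(\xi a)e$ embeds $X\boxtimes V$ in the space of
{\em formal tensors} $Ze$ with $Z\in X((D^{-1}))^r$. If $Te=Pe$, then
$T(Ze)=(Z_t+ZP)e$.

The $E$-span of the coefficients of $Z$ does not change when $e$ is
multiplied by an invertible matrix over $E((D^{-1}))$. For
$\sum\theta_i\otimes\mu_i$ with independent $\mu_i$ it is the span of the
$\theta_i$. {\em If $X$ is torsion-free, an element of $X\boxtimes V$ with
finite-dimensional coefficient span lies in $X\otimes V$.} For it lies in
$X\otimes\widehat V$, where $\widehat V=E((D^{-1}))^re$, and its class in
$X\otimes(\widehat V/V)$ is torsion, hence zero by (a).

(c) A {\em lattice} is a finitely generated submodule $L\subset V$ that
spans $V$. It lies in $R^rc^{-1}e$ for some nonzero $c\in R$. So the orders
of its nonzero elements are bounded below, and its elements of order at
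most $j$ form a finite-dimensional $E$-space $L_{\le j}$. Row reduction
therefore ends in a {\em reduced} $R$-basis of $L$, that is, one with
linearly independent leading coefficients.

(d) A basis $e$ is {\em standard} if $Te=Pe$ with
$P=AD^n+BD^{n-1}+\cdots$ and $A$ constant, diagonal and invertible.
{\em Then every stable $M\subset V$ has a standard basis, and the classes
of some of the $e_\alpha$ form a standard basis of $V/M$.} To see this, use
Gaussian elimination with pivots of largest order. It gives $M$ a basis
$Ce$, where $C$ has order $0$ and a leading matrix $C_0$ of full rank. The
leading terms of $T(Ce)$ show that the row space of $C_0$ is
$A$-invariant, so its rows can be taken to be eigenvectors. Completing $Ce$
by suitable $e_\alpha$ gives a standard basis of $V$ with block triangular
$P$.

\section{The homological equation} \label{hom}
\begin{lemma} \label{syl}
Let $X$ be an $F$-space on which $T$ acts. Let $P=AD^n+BD^{n-1}+\cdots$ and
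$P'=A'D^n+B'D^{n-1}+\cdots$, with $A,A'$ constant, diagonal and invertible.
Then
\[ \Sy(Z)=Z_t+ZP-P'Z \]
is a bijection on matrices over $X((D^{-1}))$, and
$\ord\Sy(Z)\ge\ord Z+n-1$. In particular, an $F$-linear map that commutes
with $T$, from a space with a standard basis to the formal tensors $Ze$
with $e$ standard, is zero.
\end{lemma}
\begin{proof}
Write $Z=\sum Z_jD^j$. Since $n\ge2$, the coefficient of $D^{j+n-1}$ in
$\Sy(Z)$ is
\begin{equation}
 Z_{j-1}A-A'Z_{j-1}-nA'\,DZ_j+Z_jB-B'Z_j+(\mbox{terms in }Z_i,\ i>j).
 \label{rec}
\end{equation}
Call the entry $(\alpha,\beta)$ {\em resonant} if
$A'_{\alpha\alpha}=A_{\beta\beta}$. Suppose that the $Z_i$ with $i>j$ and
the non-resonant entries of $Z_j$ are known. Prescribing the resonant
entries of (\ref{rec}) gives a first order system for the resonant entries
of $Z_j$. Its leading matrix is invertible, so the system is invertible
over $F$ and has a unique solution in $X$. The other entries of (\ref{rec})
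then determine the non-resonant entries of $Z_{j-1}$. This proves
surjectivity.

If $\ord Z\le j$ and the coefficients of $D^{j+n}$ and $D^{j+n-1}$ in
$\Sy(Z)$ vanish, the same recursion gives $Z_j=0$. This proves the
inequality and injectivity. A map as in the last claim has a matrix $Z$
with $\Sy(Z)=0$.
\end{proof}

Let $U$ be the $F$-space with basis $du^1,\ldots,du^m$. This basis is
standard, because $T$ acts on it by the linearization of (\ref{sys}). Fix a
stable subspace $N\subset U$, which will be the part already linearized.
Put $V=U/N$ and $r=\dim V$. Let $e$ be a standard basis of $V$ consisting
of classes of some $du^\alpha$, with $Te=Pe$. Let $\Omega\subset V$ be the
lattice generated by the classes of all $du^\alpha$. It is preserved by
$T$, and $d$ induces a derivation $E\to\Omega$, which we apply to operators
coefficientwise.

By Lemma \ref{syl} there is a unique matrix $\Gamma$ over $V((D^{-1}))$
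that solves the {\em homological equation}
\begin{equation}
 \Gamma_t+\Gamma P-P\Gamma=dP.   \label{homeq}
\end{equation}
As $\ord dP\le n-1$, we have $\Gamma=\Gamma_0+\Gamma_{-1}D^{-1}+\cdots$.
Let $b$ be the matrix of the resonant entries of $(nA)^{-1}B$. By
(\ref{rec}), $\Gamma_0$ commutes with $A$ and
\begin{equation}
 D\Gamma_0+[b,\Gamma_0]=-db.   \label{gam0}
\end{equation}
Define formal tensors by
\[ \nabla_0(ae)=(da)e,\quad q(ae)=(a\Gamma)e,\quad H(ae)=(a\,dP)e,\quad
   \nabla=\nabla_0+q. \]
The maps $q$ and $H$ are $F$-linear, and $\nabla$ commutes with $D$ and
does not raise the order. Moreover
\begin{equation}
 \nabla_0T=T\nabla_0+H,\qquad Tq=qT+H,\qquad \nabla T=T\nabla.  \label{comm}
\end{equation}
Let $L\supset\Omega$ be a lattice and $\mu\in L$. Write $c\mu=ae$ with $c$
and $a$ over $R$ and $c\ne0$. Then
\begin{equation}
 \nabla_0\mu=c^{-1}\big((da)e-(dc)\mu\big)\in\Omega\boxtimes L. \label{nab0}
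\end{equation}
In particular $H(e)=\nabla_0(Te)$ has entries in $\Omega\boxtimes\Omega$.
The values of $q$ are in general only formal. We call a stable $M\subset V$
{\em rational} if $q(M)\subset V\boxtimes V$. It will turn out that these
are the parts that can be linearized.

A domain with a general solution is an {\em $x$-covering} if
$\Phi/\EE[D]du$ is torsion, that is, if every function satisfies an ODE in
$x$ over $u$. Then $\EE(D)\otimes_{\EE[D]}\Phi=U_\EE$. Let $\BB$ be the
kernel of $\Phi\to V_\EE$, and put
\[ X=\Phi/\BB\subset V_\EE,\qquad \KK=\{g\in\EE: dg\in\BB\}. \]
The derivation $d:\EE\to X$ extends $\nabla_0$ and $\nabla$ to $V_\EE$. Let
$\sigma$ exchange the factors of a tensor, and identify $\theta\wedge\eta$
with $(1-\sigma)(\theta\otimes\eta)$.

\begin{lemma} \label{flat}
On an $x$-covering the following hold.
\begin{itemize}
\item[(i)] $d\BB\subset\BB\wedge\Phi$, so the exterior derivative is defined
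  on $X$.
\item[(ii)] $d\theta=(1-\sigma)\nabla_0\theta$ for $\theta\in X$, and
  $\sigma H=H$.
\item[(iii)] On a larger $x$-covering there is an invertible
  $W=W_0+W_{-1}D^{-1}+\cdots$ with $\Gamma=-W^{-1}dW$. Thus the
  coefficients of $\Gamma$ lie in $X$, and with $\zeta=We$ we have
  $\nabla(c\zeta)=(dc)\zeta$ for all rows $c$ over $\EE((D^{-1}))$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $\theta\mapsto d\theta\bmod\BB\wedge\Phi$ sends $\BB$ to
$\Lambda^2X\subset V_\EE\boxtimes V_\EE$. It is $\EE[D]$-linear and commutes
with $T$. So it extends to $N_\EE$ and vanishes by (d) and Lemma \ref{syl}.

(ii) The difference of the two sides is $\EE[D]$-linear and vanishes on
$e$. It is therefore zero on $X$. Apply this to the exact forms
$Te_\alpha$.

(iii) Solve $W_t+WP=AD^nW$ by the recursion (\ref{rec}). The resonant
entries of $W_j$ have to satisfy a linear system of ODEs over the earlier
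coefficients and their derivatives. For $j=0$ it is $DW_0=W_0b$. For each
such entry $w$ adjoin coordinates $w,Tw,T^2w,\ldots$, and define $D(T^kw)$
by applying $T^k$ to its ODE. This gives an $x$-covering. The block
diagonal matrix $W_0$ has independent entries, so $W$ is invertible.
Applying $d$ to the equation for $W$ shows that $-W^{-1}dW$ solves
(\ref{homeq}).
\end{proof}

Next we confine the values of $q$ to a space of finite dimension. Let
$\varphi$ be a differential indeterminate with $T\varphi=0$. For
$\kappa=ae\otimes a'e$ put $\kappa^\flat=a^\dagger\circ\varphi\circ a'$, a
matrix of series with coefficients in $F\varphi$. Multiplying $\kappa$ by
$c\in R$ replaces $\varphi$ by $c^\dagger\varphi$. Hence $\flat$ extends to
$V\boxtimes V$, and the {\em weight} $\wt\kappa=\ord\kappa^\flat$ is not
changed by nonzero factors from $F$.

Let $\ell_\alpha$ be a reduced basis of a lattice $L$, with orders
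$d_\alpha$. By (a) the tensors
\begin{equation}
 \ell_\alpha\otimes D^i\ell_\beta,\quad i\ge0,\qquad
 \mbox{of weight } d_\alpha+d_\beta+i,   \label{basis}
\end{equation}
are an $F$-basis of $L\boxtimes L$. Those of equal weight have independent
leading matrices. So the weight of a combination is the largest weight that
occurs in it, and only $0$ has weight $-\infty$.

Let $h$ be the largest weight of the $H(e_\alpha)$. For a lattice
$L\supset\Omega$ define the finite-dimensional space
\[ J(L)=V\oplus\{\kappa\in L\boxtimes L:\ \wt\kappa\le h-n+1\}, \]
and on $V\oplus(V\boxtimes V)$ define
$\TT(\mu,\kappa)=(T\mu,\,T\kappa-H(\mu))$.

\begin{lemma} \label{fin}
The following hold over $E$ and over every differential field extension.
\begin{itemize}
\item[(i)] Every finite-dimensional $\TT$-stable subspace of
  $V\oplus(L\boxtimes L)$ lies in $J(L)$.
\item[(ii)] These subspaces are the graphs of $q$ on the stable $M$ with
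  $q(M)\subset L\boxtimes L$.
\item[(iii)] On a rational $M$ we have $\sigma q=q$. Hence
  $q(M)\subset L\boxtimes V$ implies $q(M)\subset L\boxtimes L$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $(T\kappa)^\flat=\kappa^\flat_t+\kappa^\flat P+P^\dagger\kappa^\flat$.
Lemma \ref{syl} with $P'=-P^\dagger$ gives
\begin{equation}
 \wt T\kappa\ge\wt\kappa+n-1.   \label{wt}
\end{equation}
In a finite-dimensional $\TT$-stable subspace choose $(\mu,\kappa)$ with
$\wt\kappa$ maximal. Then $\wt T\kappa\le\max(\wt\kappa,h)$, and (\ref{wt})
gives (i).

By (\ref{wt}) again, the subspace meets $0\oplus(V\boxtimes V)$ trivially.
So it is the graph of an $F$-linear map $q'$ on a stable $M$, with
$Tq'=q'T+H$. Now $q'-q$ commutes with $T$ and vanishes by Lemma \ref{syl}.
The converse follows from (\ref{comm}). This proves (ii).

As $\sigma H=H$, the same argument applies to $q'=\sigma q$. Finally,
$(L\boxtimes V)\cap(V\boxtimes L)=L\boxtimes L$ by exactness.
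\end{proof}

So there is a largest stable $M$ with $q(M)\subset L\boxtimes L$. We call it
$M(L)$. Its graph is the last member of the chain
\begin{equation}
 J_0=J(L),\qquad J_{i+1}=\{z\in J_i:\ \TT z\in J_i\}.   \label{chain}
\end{equation}
Each $J_{i+1}$ is the kernel of the $F$-linear map
$z\mapsto\TT z\bmod J_i$. The chain is therefore constant after at most
$\dim J(L)$ steps, and {\em $M(L)$ commutes with extension of scalars}.

\section{The Procedure} \label{proc}
{\bf Input} \\
The system (\ref{sys}). Start with $N=0$.

{\bf Step 1.} \\
Form $V=U/N$ and compute $e$, $P$, $\Omega$ and $H(e)$.

{\em Example 1:} For the Burgers equation $u_t=u_{xx}+2uu_x$ we have
$P=D^2+2uD+2u_x$ and $H(du)=2D(du\otimes du)$, so $h=0$.

{\bf Step 2.} \\
Solve the $F$-linear system (\ref{gam0}) for $\Gamma_0$. Let $\Omega^*$ be
the $E$-span of $\Omega$ and of the entries of
$\Gamma_0,T\Gamma_0,\ldots,T^{r-1}\Gamma_0$. By (\ref{gam0}) this is a
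lattice. This step replaces the search for potentials.

In the example $b=u$ and $\Gamma_0=-\theta$ with $\theta=D^{-1}du$. Hence
$\Omega^*=R\theta$.

{\bf Step 3.} \\
Write down the basis of $J(\Omega^*)$ given by (\ref{basis}). This step
replaces the choice of a differential order.

In the example the basis is $(\theta,0)$, $(0,\theta\otimes\theta)$,
$(0,\theta\otimes D\theta)$.

{\bf Step 4.} \\
Compute $M=M(\Omega^*)$ from (\ref{chain}). If $M=0$, stop. Otherwise
replace $N$ by the preimage of $M$ in $U$. Stop if $N=U$, and return to
step 1 if not. This step determines the succession of the equations.

In the example $T\theta=(D^2+2uD)\theta$ and
$H(\theta)=2D\theta\otimes D\theta$, which gives
\[ \TT(\theta,-\theta\otimes\theta)=(D^2+2uD)(\theta,-\theta\otimes\theta). \]
So $M=V$ and $\nabla\theta=-\theta\otimes\theta$. With $w_x=u$ we have
$\theta=dw$ and $\nabla(e^w\theta)=0$. The primitive $e^w$ of this form is
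the Cole--Hopf variable.

{\bf Output} \\
The space $N$ and the number $\delta=m-\dim N$.

\section{Scope of the procedure} \label{scope}
Three things have to be shown: step 2 misses nothing, every rational
subspace yields linear equations, and every tower yields a rational
subspace. The first two rest on the following proposition.

\begin{proposition} \label{lat}
Let $M$ be rational. Let $\Omega^\sharp$ be the $E$-span of $\Omega$ and of
all coefficients of the $q(\mu)$, $\mu\in M$. Then $\Omega^\sharp$ is a
lattice in $V$, the set
\[ \Lambda=\{\mu\in M\cap\Omega^\sharp:\ \nabla\mu\in V\otimes V\} \]
is a lattice in $M$, both are preserved by $T$, and
$\nabla\Lambda_{\le j}\subset\Omega^\sharp\otimes\Lambda_{\le j}$ for all
$j$.
\end{proposition}
\begin{proof}
Let $q(\mu)=Ze$. The relations $Dq(\mu)=q(D\mu)$ and
$Tq(\mu)=q(T\mu)+H(\mu)$ show that $D$ and $T$ map the coefficients of $Z$
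into $\Omega^\sharp$. As $M$ is rational, $q(M)\subset L\boxtimes V$ for some
lattice $L\supset\Omega$, and then $\Omega^\sharp\subset L$. So
$\Omega^\sharp$ is a lattice preserved by $T$. By (b), $q(M)$ has zero image
in $(V/\Omega^\sharp)\boxtimes V$. Lemma \ref{fin}(iii) now gives
$q(M)\subset\Omega^\sharp\boxtimes\Omega^\sharp$.

The set $\Lambda$ is a module preserved by $T$. It spans $M$, since
$\nabla(c\mu)=(dc)\mu+c\nabla\mu$ for $c\in R$, and a suitable $c$ clears
the denominator of $\nabla\mu$.

Let $\mu\in\Lambda$. By (\ref{nab0}),
$\nabla\mu\in\Omega^\sharp\boxtimes\Omega^\sharp$. The module
$(V\otimes V)/(\Omega^\sharp\otimes\Omega^\sharp)$ is torsion-free, because
by (a) both $\Omega^\sharp\otimes(V/\Omega^\sharp)$ and
$(V/\Omega^\sharp)\otimes V$ are. Hence
$\nabla\mu\in\Omega^\sharp\otimes\Omega^\sharp$. The map
$M\to V\boxtimes(V/M)$ induced by $\nabla$ is $F$-linear and commutes with
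$T$, so it is zero by Lemma \ref{syl}. Therefore
\[ \nabla\mu=\sum\theta_i\otimes\mu_i,\qquad \theta_i\in\Omega^\sharp,\quad
   \mu_i\in M\cap\Omega^\sharp, \]
where we take the $\theta_i$ independent and the $\mu_i$ independent. As
$\nabla$ does not raise the order, $\ord\mu_i\le\ord\mu$.

It remains to show that $\nabla\mu_i\in V\otimes V$. Use Lemma
\ref{flat}(iii) to write $\mu=c\zeta$, so that $\nabla\mu=(dc)\zeta$. The
coefficients of $dc$ span the finite-dimensional space
$\Theta=\sum\EE\theta_i$. Choose coefficients $g_k$ of $c$ such that the
$dg_k$ are a basis of $\Theta$, and write $dc=\sum dg_k\,c^{(k)}$. Then
$\sum dg_k\wedge dc^{(k)}=0$. By Cartan's lemma the coefficients of
$dc^{(k)}$ lie in $\Theta$.

Each $\mu_i$ is an $\EE$-linear combination of the $c^{(k)}\zeta$. So
$\nabla\mu_i$ has a finite-dimensional coefficient span over $\EE$. The
same holds over $E$, since $\EE\otimes V\to V_\EE$ is injective. As
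$\nabla\mu_i\in V\boxtimes V$, fact (b) gives $\nabla\mu_i\in V\otimes V$.
\end{proof}

\begin{proposition} \label{pole}
If $V$ contains a nonzero rational subspace, then $M(\Omega^*)\ne0$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be as in Proposition \ref{lat}, and let $S=\Lambda_{\le j}$
with $j$ minimal such that $S\ne0$. Let $\mu_i$ be an $E$-basis of $S$. By
minimality the leading coefficients $a_i\in E^r$ of the $\mu_i$ are
independent. We have $\nabla\mu_i=\sum_k\theta_{ik}\otimes\mu_k$, and the
coefficient of $D^j$ in this identity is
\[ da_i+a_i\Gamma_0=\sum_k\theta_{ik}a_k. \]
So the $\theta_{ik}$ lie in the span of $\Omega$ and the entries of
$\Gamma_0$. As $\nabla$ commutes with $T$, it follows that
$\nabla T^l\mu_i\in\Omega^*\otimes V$ for $l<r$. By (\ref{nab0}),
$q(T^l\mu_i)\in\Omega^*\boxtimes V$ for $l<r$.

These $T^l\mu_i$ span a nonzero stable subspace $M_0$, because $\dim V=r$.
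Lemma \ref{fin}(iii) gives $M_0\subset M(\Omega^*)$.
\end{proof}

We say that $N$ is {\em realized} by a tower on an $x$-covering if all
members of the tower have differentials in $N_\EE$, and if some members $y$
have differentials that form a basis of $N_\EE$. The defect is then
$m-\dim N$. The empty tower on the jet space realizes $N=0$.

\begin{proposition} \label{suff}
Let $N$ be realized and let $M\subset V$ be rational. On a larger
$x$-covering there are functions $y'$ such that $dy'$ is a basis of $M_\EE$
and $y'_t=P_0y'+g$, with $P_0$ over $\KK[D]$ and $g$ over $\KK$. The tower
can be continued by ODE steps and by $y'$ so that it realizes the preimage
of $M$.
\end{proposition}
\begin{proof}
Adjoin $W$ as in Lemma \ref{flat}. Then $\BB$ consists of the forms that are
torsion modulo $\EE[D]dy$. So every element of $\KK$ can be appended to the
tower by a step (O).

{\em Horizontal forms.} Regard $(\Lambda_{\le j})_\EE$ as a
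finite-dimensional space of series $c\zeta$. Choose coefficient positions
that serve as coordinates on it, and take the basis with unit vectors in
these positions. For a basis vector $\mu$, the tensor $\nabla\mu$ lies in
$X\otimes(\Lambda_{\le j})_\EE$ and vanishes in these positions. So
$\nabla\mu=0$.

Let $\Lambda^\nabla$ be the kernel of $\nabla$ in $\Lambda_\EE$. It consists
of series $c\zeta$ with $c$ over $\KK$, so
$\Lambda_\EE=\EE\otimes_\KK\Lambda^\nabla$. Hence $\Lambda^\nabla$ is a
finitely generated torsion-free $\KK[D]$-module, preserved by $T$. A basis
$\omega$ of it is a basis of $M_\EE$ and satisfies $T\omega=P_0\omega$ with
$P_0$ over $\KK[D]$. By Lemma \ref{flat}(iii), $\Omega^\sharp\subset X$, so
$\omega_i\in X$. By Lemmas \ref{flat}(ii) and \ref{fin}(iii),
$d\omega_i=(1-\sigma)\nabla\omega_i=0$.

{\em Primitives.} We claim that finitely many given forms in $\BB$ lie,
locally, in the span of differentials of functions from $\KK$. Choose a
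finite set $z\supset y$ of functions such that the given forms lie in
$\Phi_z=\EE[D]dz$. Let $\EE_z$ be the field of all $g$ with $dg\in\Phi_z$.
The space $\Phi_z$ has a basis of exact forms. By Cartan's lemma, the
coefficients of $dg$ in this basis lie in $\EE_z$ for all $g\in\EE_z$. So
$\Phi_z$ arises from $\Phi_z^0=\EE_z[D]dz$ by extension of scalars.

The module $\Phi_z^0/\EE_z[D]dy$ is the sum of a free module and a
finite-dimensional torsion module. Thus $\BB\cap\Phi_z$ is spanned by the
$D^jdy$ and finitely many $\beta_i\in\Phi_z^0$. Each $d\beta_i$ is a
two-form in $\Phi_z$ that lies in $\BB\wedge\Phi$, so it lies in
$(\BB\cap\Phi_z)\wedge\Phi_z$. The $\beta_i$ and finitely many $D^jdy$
therefore form an integrable Pfaffian system. The Frobenius theorem proves
the claim.

A representative of $\omega_i$ in $\Phi$ is thus closed modulo the
differentials of finitely many functions from $\KK$. The Poincar\'e lemma
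with parameters gives $y'_i$ with $dy'_i=\omega_i$ in $X$. Then
$d(Ty'-P_0y')=0$ in $X$, so $g=Ty'-P_0y'$ has entries in $\KK$.

{\em The tower.} The forms $\omega_i,T\omega_i,T^2\omega_i,\ldots$ are
dependent over $\KK[D]$. So each $y'_i$ satisfies a nontrivial scalar linear
PDE with coefficients and right hand side in $\KK$. Append these and the
coefficients of $P_0$ and $g$ by steps (O), and then the $y'_i$ by steps
(L).
\end{proof}

\begin{proposition} \label{nec}
If $V=U/N$ contains no nonzero rational subspace, then every tower has
defect at least $m-\dim N$.
\end{proposition}
\begin{proof}
Take any domain with a general solution and a tower $y_1,\ldots,y_s$. Then
$E\subset\EE$, and $U_\EE$ is a subspace of
$\EE(D)\otimes_{\EE[D]}\Phi$. Let $\YY_i$ be the stable subspace generated
by $dy_1,\ldots,dy_i$. The defect is $m-\dim(U_\EE\cap\YY_s)$. Suppose that
it is less than $m-\dim N$, and let $i$ be minimal with
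$U_\EE\cap(N_\EE+\YY_i)\ne N_\EE$.

{\em A linear model.} Let $\UU$ be the quotient of
$\EE(D)\otimes_{\EE[D]}\Phi$ by $N_\EE+\YY_{i-1}$. It contains $V_\EE$, and
the stable subspace $Y\subset\UU$ generated by $dy_i$ meets $V_\EE$
nontrivially. In this proof let $\KK$ be the kernel of $d:\EE\to\UU$. It is
a differential field and is algebraically closed in $\EE$.

A step (O) would give $dy_i=0$ in $\UU$. So $y_i$ satisfies a linear PDE
$\mathcal Py_i=c$ over $\KK$, and $\mathcal P\,dy_i=0$. Thus $Y$ is a
quotient of $(Y_0)_\EE$, where
\[ Y_0=\KK(D)[T]\big/\KK(D)[T]\,\mathcal P \]
has finite dimension over $\KK(D)$.

Choose a differential field $\KK'\supset\KK$ over which $Y_0$ has a
composition series of stable subspaces of the greatest possible length. Its
factors remain simple over every larger field. The ring
$\EE\otimes_\KK\KK'$ has no zero divisors, because $\KK$ is algebraically
closed in $\EE$ and the characteristic is zero. Let $\EE'$ be its field of
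fractions. Extend $d$ to $\EE'\to\UU'=\UU_{\EE'}$ by $d\KK'=0$. It still
commutes with $D$ and $T$.

Let $S$ be a minimal nonzero stable subspace of $(Y\cap V_\EE)_{\EE'}$. By
the Jordan--H\"older theorem, $S$ is isomorphic to a composition factor of
$Y_0$ over $\KK'$, with scalars extended. So $S$ has a basis $Ce$, with $C$
over $\EE'(D)$, such that
\[ C_t+CP=P'C,\qquad dP'=0. \]

{\em Rationality.} Apply $d$ to this relation and use (\ref{homeq}). We
find that $Z=dC+C\Gamma$ satisfies $Z_t+ZP=P'Z$. So $Z$ defines a linear
map from $S$ to formal tensors that commutes with $T$. By (d) and Lemma
\ref{syl}, $Z=0$. Hence $q(Ce)=-(dC)e$ has entries in
$\UU'\boxtimes V_{\EE'}$.

{\em Descent to $E$.} After multiplication by a nonzero $a\in\EE'[D]$ these
entries lie in $\UU'\otimes V_{\EE'}$, so their coefficients span a
finite-dimensional space. They are the coefficients of $aC\Gamma$, and
hence lie in $\EE'\otimes V$, since $\Gamma$ is defined over $E$. They
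therefore lie in $L_{\EE'}$ for some lattice $L\supset\Omega$ defined over
$E$. It follows that $q(S)\subset L_{\EE'}\boxtimes V_{\EE'}$. By Lemma
\ref{fin}(iii), $S\subset M(L_{\EE'})=M(L)_{\EE'}$. So $M(L)$ is a nonzero
rational subspace, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every round that does not end with $M=0$ enlarges $N$, so there are at most
$m$ rounds. By Proposition \ref{suff} and induction, the final $N$ is
realized by a tower of the stated form, which has defect $\delta$. If
$N=U$ then $\delta=0$ is minimal. Otherwise $M(\Omega^*)=0$ in the last
round, and Propositions \ref{pole} and \ref{nec} exclude any smaller
defect.
\end{proof}

A single round with $\Omega$ in place of $\Omega^*$ settles the local
problem. Call a meromorphic function $y$ on a polydisc in the jet space
{\em linear} if it satisfies a nontrivial linear PDE whose coefficients and
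right hand side depend only on $t,x$. Its differential order is not
restricted.

\begin{theorem} \label{local}
Let $N=0$.
\begin{itemize}
\item[(i)] Every linear function $y$ has $dy\in M(\Omega)_\EE$.
\item[(ii)] Locally there are linear functions $y^1,\ldots,y^p$ whose
  differentials are a basis of $M(\Omega)_\EE$ and which satisfy
  $y_t=P_0y+g$, with $P_0$ and $g$ depending only on $t,x$.
\item[(iii)] If $y$ is linear and $\varphi=\varphi(t,x)$, then the
  variational derivative of $\varphi y$ has differential order at most
  $n-1$.
\end{itemize}
\end{theorem}
\begin{proof}
The map $y\mapsto(dy,-\nabla_0dy)$ is linear over the functions of $t,x$ and
annihilates them. It commutes with $D$, and by (\ref{comm}) it carries $T$
to $\TT$. So the image of a linear $y$ generates a finite-dimensional
$\TT$-stable subspace of $V_\EE\oplus(\Omega_\EE\boxtimes\Omega_\EE)$.

Lemma \ref{fin} gives (i), and also $\wt\nabla_0dy\le h-n+1$. Here
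$h\le2n-2$, because $H(du)$ is the Hessian of $f$. The operator
$(\nabla_0dy)^\flat$ is the linearization of the variational derivative of
$\varphi y$. This proves (iii).

For $M=M(\Omega)$ we have $\Omega^\sharp=\Omega$. By Proposition \ref{lat},
$\nabla$ is a connection on $\Lambda_{\le j}$ whose coefficients are forms
on the jet space. It is flat by Lemma \ref{flat}(iii). Take $j$ so large
that $\Lambda_{\le j}$ generates $\Lambda$. The Frobenius theorem gives a
horizontal basis of $\Lambda_{\le j}$ on the jet space itself. The rest of
the proof of Proposition \ref{suff} applies there, with $\BB=0$ and with
$\KK$ the functions of $t,x$.
\end{proof}

For the system in (ii) and any solution of $\varphi_t+P_0^\dagger\varphi=0$,
the density $\varphi\cdot y$ is conserved up to a function of $t,x$. These
are the infinite parameter conservation laws on which \cite{W} is based. By
(iii) their integrating factors have order at most $n-1$, whatever the
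order of $y$.

\section{Computational Aspects} \label{comp}
Arithmetic in $F$ reduces to the Euclidean algorithm in $R$, and so do
reduced bases of lattices and kernels of $F$-linear maps. The tensors
$H(e_\alpha)$ are given by (\ref{nab0}). The spaces $J(L)$ and $\TT J(L)$
lie in $V\oplus(L'\boxtimes L')$ for the lattice $L'=L+TL$. Coordinates
with respect to the basis (\ref{basis}) of $L'\boxtimes L'$ are found by the
product rule, as in (a). All four steps are therefore effective, and none
of them integrates a differential equation or uses the full series
$\Gamma$.

Integrations are needed only afterwards, to obtain the functions of
Proposition \ref{suff}. They need not be possible in closed form. The
procedure has not been implemented, and we make no claim about its
complexity.

\section{Examples requiring nonlocal variables} \label{pos}
{\em Example 2:} The Schr\"odinger type systems in Examples 3, 6 and 11 of
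\cite{W} have $A=\mathrm{diag}(1,-1)$. Their matrices $b$ are
\[ \mathrm{diag}(uv,uv),\qquad \mathrm{diag}(2uv,uv),\qquad
   \mathrm{diag}(v,v). \]
So step 2 produces the potentials $w_x=uv$, $w_x=uv$ and $w_x=v$ that were
chosen there. For the matrix equation $u_t=u_{xx}+2u_xu$, the operator $b$
is right multiplication by $u$. Then $W_0$ is right multiplication by a
solution of $\Psi_x=u\Psi$, the non-Abelian Cole--Hopf variable.

{\em Example 3:} For the system
\[ u_t=u_{xx},\qquad v_t=v_{xx}+2vv_x+u^2 \]
we have $H(du)=0$, so the first round finds $du$. Modulo $du$ the operator
$P$ is that of Example 1. Hence $\delta=0$. A tower is
\[ u_t=u_{xx},\qquad G_x=u^2,\qquad y_t=y_{xx}+Gy,\qquad v=y_x/y. \]
The density $u^2$ is not conserved, so $G$ is not the potential of a
conservation law. Steps of this kind are the reason for the generality of
(O).

\section{Examples without any linearization} \label{neg}
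If $b$ depends only on $t,x$, then $\Gamma_0=0$ and $\Omega^*=\Omega$. By
Theorems \ref{main} and \ref{local}, such a system has a nonlocal partial
linearization only if it has a local one.

{\em Example 4:} For the KdV equation $u_t=u_{xxx}+6uu_x$, the recursion
(\ref{rec}) gives $\Gamma_0=0$ and $\Gamma_{-1}=-2D^{-1}du$. For the
nonlinear Schr\"odinger system
\[ u_t=u_{xx}+2u^2v,\qquad v_t=-v_{xx}-2uv^2 \]
it gives $\Gamma_0=0$, and $\Gamma_{-1}$ is $-2D^{-1}d(uv)$ times the unit
matrix. Neither $D^{-1}du$ nor $D^{-1}d(uv)$ lies in $\Omega$. So for every
$\mu\ne0$ the leading coefficient of $q(\mu)$ has an entry outside
$\Omega$. Thus $M(\Omega^*)=0$ and $\delta=m$ in both cases. No finite
succession of linear PDEs and ODEs yields even a partial linearization of
these equations.

\section{Summary}
For the systems (\ref{sys}), a part of the system can be linearized,
locally or not, exactly when the homological equation at the general
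solution is solved by rational operators on some nonzero stable subspace.

If there is such a subspace, then there is one whose denominators come from
the coefficient of $D^{n-1}$ in the linearization. The search is then a
finite problem of linear algebra. At most $m$ repetitions decide whether
the system is solvable by linear PDEs and ODEs, and give the largest part
that is.

We have not treated changes of the independent variables or non-constant
leading matrices. We also leave open how to decide whether a single linear
system, rather than a succession, suffices when potentials are allowed.

\end{document}
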